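\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\dd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Light Front Hamiltonian for (2+1)-Dimensional Gauge Theory with the Counterterm in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We complete the renormalization of the light front Hamiltonian of (2+1)-dimensional SU(N) Yang-Mills theory with a Chern-Simons term. For the regularization of Malyshev, Prokhvatilov, Zubov and Franke we show that the undetermined coefficient of the logarithmic counterterm is zero, and that a nonzero finite counterterm is required instead. For a modified regularization we calculate the whole counterterm, including its two-loop part, in closed form. The resulting Hamiltonian has no unknown constants, a diagonal free part and fewer auxiliary modes.
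\end{abstract}

\section{Introduction}

Quantization on the light front (LF) \cite{Dirac} uses the coordinates
$$x^\pm=(x^0\pm x^1)/\sqrt2,\qquad x^\perp,$$
with $x^+$ as time. Once the modes with $|p_-|<\e$ are removed, the Fock vacuum is an eigenstate of the Hamiltonian, and the mass spectrum is given by an eigenvalue problem in Fock space. The price is that the perturbation series generated by the Hamiltonian may differ from the covariant one \cite{BL,PF}. For QCD in 3+1 dimensions, Paston, Prokhvatilov and Franke \cite{PPF} removed the difference with extra fields of Pauli-Villars (PV) type \cite{PV}. Gauge invariance must then be restored by counterterms whose coefficients are infinite series in the coupling.

In 2+1 dimensions these series terminate. This was used in \cite{M15} for Yang-Mills theory with the topological mass $m$ \cite{DJT}, and the corresponding Hamiltonian was constructed by Malyshev, Prokhvatilov, Zubov and Franke \cite{M17}. It contains one counterterm, written there as $C\ln(\La/m)A_\perp^aA_\perp^a$, where $\La$ is the ultraviolet (UV) cutoff. The constant $C$ was left to a numerical calculation of two-loop diagrams, which to our knowledge has not been done. Among other approaches, the similarity renormalization group \cite{GW} gives effective Hamiltonians in low orders, recently to second order for QCD \cite{SGL}. In (2+1)-dimensional QED with infinitely many flavors the analogous photon mass counterterm has been fixed together with its finite part \cite{FNR}.

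Here we solve the two-loop problem analytically. We write the counterterm in the Hamiltonian density as $\frac12DA_\perp^aA_\perp^a$. For the regularization of \cite{M17} we find that there is no logarithm, so that $C=0$. Instead $D$ tends to a strictly negative constant, which we give as an explicit integral. Thus no value of $C$ alone restores gauge invariance. We then change the regularization so that all integrals become elementary, and obtain
\begin{equation}\label{main}
D=-\frac{g^2N\La}{24\pi}-\frac{g^4N^2}{192\pi^2}\left(\frac{35}{24}+116\ln3-184\ln2\right).
\end{equation}
No higher orders in $g$ are needed. The same change gives a Hamiltonian with a diagonal free part and seven kinds of oscillators, against the nine of \cite{M17}.

We extract $D$ from the effective potential of a constant field \cite{Jackiw}, a device known from the matching of three-dimensional lattice theories to the continuum \cite{Laine}. The passage from the few divergent diagrams to all orders rests on three results of \cite{PF,PPF,M15,M17}, which are stated in Section 2 and are not reproved.

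\section{The regularized theory and the condition for its equivalence to the conventional one}

We start from
$$
{\cal L}=-\frac14F^a_{\mu\nu}F^{a\mu\nu}+\frac m2\e^{\mu\nu\alpha}\Big(A^a_\mu\dd_\nu A^a_\alpha+\frac g3f^{abc}A^a_\mu A^b_\nu A^c_\alpha\Big),\qquad m>0,\quad\e^{+-\perp}=1 .
$$
In the gauge $A_-=0$ put $\phi=A_\perp$, $E=-\dd_-A_+$ and $(X\times Y)^a=f^{abc}X^bY^c$. Including the counterterm, we have
\begin{equation}\label{L}
{\cal L}=\frac12E^2+\dd_+\phi\,\dd_-\phi+E(\dd_\perp+m)\phi+gA_+\cdot(\phi\times\dd_-\phi)-\frac D2\phi^2 .
\end{equation}
The sign of $g$, which is immaterial, is opposite to that in \cite{M17}. The free part is diagonal in $\phi$ and $\chi=E+(\dd_\perp+m)\phi$. We regularize the theory by multiplying both propagators by a common factor $R$. With $s=2k_+k_-$ and $\ka=-k_\perp$,
\begin{equation}\label{prop}
\langle\phi\phi\rangle=\frac{iR}{s-\ka^2-m^2+i0},\qquad\langle\chi\chi\rangle=iR,
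\end{equation}
\begin{equation}\label{R}
R=\frac{s}{s-\mu^2+i0}\prod_{j=1,2}\frac{\La_j^2}{\La_j^2+\lambda\ka^2-s-i0},\qquad\lambda=0\ \text{or}\ 1 .
\end{equation}
For the original fields this gives
\begin{equation}\label{comp}
\begin{gathered}
\Delta_{++}=4k_+^2\Delta,\qquad\Delta_{+\perp}=2k_+(k_\perp+im)\Delta,\qquad\Delta_{\perp\perp}=2k_+k_-\Delta,\\
\Delta=i\La_1^2\La_2^2\prod_{l=0}^3(s-M_l^2+i0)^{-1},
\end{gathered}
\end{equation}
where $M_0^2=m^2+\ka^2$, $M_{1,2}^2=\La_{1,2}^2+\lambda\ka^2$ and $M_3^2=\mu^2$. At $\lambda=0$ this is the total propagator of \cite{M17}, up to a constant factor tending to one. At $\lambda=1$ the UV factors are Lorentz invariant, as in \cite{PPF}. The regularization is removed by taking first $\e\to0$ and then
\begin{equation}\label{lim}
\La\to\infty,\qquad\La_1=\La,\qquad\La_2=\La^2/m,\qquad\mu=m^3/\La^2 .
\end{equation}
By the conventional theory we mean covariant perturbation theory in the gauge $A_-=0$, with the Mandelstam-Leibbrandt prescription \cite{ML} and dimensional regularization.

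We use the following known statements.

\medskip\noindent
(A) (\cite{PF}; \cite{M17}, Section 2.) Consider a diagram with the cubic vertex of (\ref{L}) and the propagator (\ref{comp}), where all $M_l^2>0$. Fix the transverse momenta, and let no partial sum of the external $p_-$ vanish. Then the LF value of the diagram, in which one integrates over $k_+$ first and has $|k_-|\geqslant\e$ on every line, tends to its covariant value as $\e\to0$.

\medskip\noindent
(B) (\cite{M15}, Section 2.) An irreducible diagram with $e$ legs and $L$ loops has UV index $4-e-L$, and the partial indices produce no further divergent diagrams. Only the cases $(e,L)=(2,1),(2,2),(3,1)$ need renormalization.

\medskip\noindent
(C) (\cite{PPF}; \cite{M15}, Sections 5 and 6.) Let $\mu\La$ be bounded and $(\ln\mu)^n/\La\to0$ for every $n$. Take the Taylor coefficients at zero momenta of the diagrams in (B), up to the order of their index and at $\mu=0$. Suppose that with the counterterms they differ from the conventional ones by $O(1/\La)$. Then the Green functions tend to the conventional ones in every order in $g$.

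\medskip
These statements apply to both values of $\lambda$. Statement (A) is a count of powers of $k_\pm$ at fixed transverse momenta, so $M_l$ may depend on $\ka$. An insertion of $D$ replaces $\Delta_{\mu\nu}$ by $\Delta_{\mu\perp}\Delta_{\perp\nu}$, which has the same boost weight and decreases faster in $k_+$. Statement (B) concerns the unregularized integrands. Statement (C) uses power counting and the form of the propagator near $s=0$, which is the same for both $\lambda$. It was obtained for a Lorentz invariant UV factor in \cite{PPF} and for $\lambda=0$ in \cite{M15}.

Let us list the Taylor coefficients in (C). Invariance under the boost $x^\pm\to e^{\pm\theta}x^\pm$ requires a factor $p_-$ for each leg $A_+$. The structure $\phi\,\dd_\perp\phi$ is a total derivative. The one-loop term $\phi^3$ has the color factor $f^{abc}$ and vanishes. There remain $\phi^2$ and, at one loop, $A_+\dd_-\phi$.

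The Lagrangian and $R$ are invariant under $x^\perp\to-x^\perp$, $\phi\to-\phi$, $m\to-m$. Therefore only the part of the integrand that is odd in $m$ contributes to $A_+\dd_-\phi$. This part has index $-1$, so it converges to its conventional value with an error $O(1/\La)$.

The coefficient of $\phi^2$ is given by the effective potential of a constant field $\bar\phi$,
$$V(\bar\phi)=V(0)+\tfrac12\Pi\,\bar\phi^a\bar\phi^a+\dots$$
A constant $\bar\phi$ is removed by a gauge transformation depending only on $x^\perp$. Such a transformation preserves the gauge $A_-=0$ and the pole prescription. Dimensional regularization respects gauge invariance (see \cite{GMR} for the Chern-Simons term), so the conventional value of $\Pi$ is zero. The equivalence thus reduces to one condition:
\begin{equation}\label{cond}
\Pi=O(1/\La)\quad\text{in the orders $g^2$ and $g^4$.}
\end{equation}

\section{Calculation of the counterterm}

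We rotate to Euclidean space and put $E=i\psi$ and $q=|k_\parallel|$, so that $s=-q^2$. The component $k_-$ becomes proportional to a complex number $z$ with $|z|=q$. The action density is
$$
\tfrac12\nabla_\parallel\phi\,R^{-1}\nabla_\parallel\phi+\tfrac12\psi R^{-1}\psi-i\psi R^{-1}(\dd_\perp+m)\phi-ig\,\psi\cdot\dd_-^{-1}(\phi\times\dd_-\phi)+\tfrac12D\phi^2 .
$$
At $D=0$, with $G=(q^2+\ka^2+m^2)^{-1}$, the propagators are
\begin{equation}\label{eprop}
\langle\phi\phi\rangle=RG,\quad\langle\psi\psi\rangle=q^2RG,\quad\langle\psi\phi\rangle=i(m+i\ka)RG,\quad\langle\phi\psi\rangle=i(m-i\ka)RG .
\end{equation}
The vertex whose first leg is $\psi$ equals $igf^{abc}v_1$, where $v_1=(z_3-z_2)/z_1$. We define $v_2$ and $v_3$ cyclically.

The shift $\phi\to\bar\phi+\phi$ leaves the vertex unchanged and adds $-ig\,\psi\cdot(\bar\phi\times\phi)$ to the quadratic part. This term has no factor $R^{-1}$. Choose a color basis in which the operator $g\bar\phi\times$ has eigenvalues $i\beta$. Then the whole effect of the background is the substitution
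\begin{equation}\label{shift}
\ka\to\ka+R\beta
\end{equation}
in (\ref{eprop}), the argument of $R$ being left unchanged. For $R=1$ this is a shift of the integration variable, as gauge invariance requires.

The one-loop potential is
$$
\frac12\sum_\beta\int\frac{d^3k}{(2\pi)^3}\ln\big[q^2+m^2+RD+(\ka+R\beta)^2\big],\qquad\sum_\beta\beta^2=g^2N\bar\phi^2 .
$$
The only irreducible two-loop vacuum diagram has two vertices joined by three lines, with $k_1+k_2+k_3=0$. Summing over the position of $\psi$ at each vertex, we obtain
$$
\frac{g^2}{12}\sum_{\rm colors}|f|^2\int\frac{d^3k_1d^3k_2}{(2\pi)^6}\,\rho\,S(\ka_i+R_i\beta_i),\qquad\rho=R_1R_2R_3,
$$
where $S$ is regarded as a function of three independent variables $\ka_i$:
\begin{equation}\label{S}
S=G_1G_2G_3\Big[\sum_iv_i^2q_i^2-2\sum_{i<j}v_iv_j(\ka_i\ka_j+m^2)\Big].
\end{equation}
Invariance of $f^{abc}$ gives $\beta_1+\beta_2+\beta_3=0$. Hence $\sum|f|^2\beta_i\beta_j$ equals $g^2N^2\bar\phi^2$ for $i=j$ and $-\frac12g^2N^2\bar\phi^2$ for $i\ne j$. Let a prime and $\dd_i$ denote derivatives in $\ka$ and $\ka_i$, and put
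$$\{X\}=16\pi^2\int\frac{d^3k_1d^3k_2}{(2\pi)^6}\,X .$$
Expanding in $\bar\phi$, with $D=O(g^2)$, we find through the order $g^4$
\begin{equation}\label{Pi}
\Pi=D+g^2N\int\frac{d^3k}{(2\pi)^3}\Big[R^2(\ka G)'+\frac D2R^3G''\Big]+\frac{g^4N^2}{192\pi^2}\,I,
\end{equation}
\begin{equation}\label{I}
I=\Big\{\rho\Big(\sum_iR_i^2\dd_i^2-\sum_{i<j}R_iR_j\dd_i\dd_j\Big)S\Big\}.
\end{equation}

The numerator in (\ref{S}) can be simplified. Put $Z=\sum_i1/z_i$ and
$$c_3=1+4\Big(\frac{z_1}{z_2}+\frac{z_2}{z_1}\Big)=-3-4z_3Z,$$
with $c_1,c_2$ defined cyclically. From $z_1+z_2+z_3=0$ one finds
$$
\sum_ic_i=-9,\qquad2v_iv_j=c_i+c_j\quad(i\ne j),\qquad v_i^2-c_i=-\frac{4z_1z_2z_3Z^2}{z_i}.
$$
Since $\sum q_i^2/z_i=\sum\bar z_i=0$, the last identity gives $\sum v_i^2q_i^2=\sum c_iq_i^2$. Therefore
\begin{equation}\label{S2}
S=\sum_{\rm cyc}c_3G_1G_2+\Big(27m^2-\sigma\sum_ic_i\ka_i\Big)G_1G_2G_3,\qquad\sigma=\ka_1+\ka_2+\ka_3 .
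\end{equation}
No double pole in $z_i$ remains, and no term has two poles. In accordance with (C) we now set $\mu=0$.

\medskip
Consider first the regularization of \cite{M17}, $\lambda=0$. Here $R$ does not depend on $\ka$, and the integral in (\ref{Pi}) is that of a total derivative, so it vanishes.\footnote{The finite one-loop value given in \cite{M15} results from a numerator without the term $m^2$ produced by $\Delta_{+\perp}^2+\Delta_{\perp+}^2$. The conclusion of \cite{M15} that this diagram needs no counterterm is unaffected.} In (\ref{I}) we pass from $\ka_i$ to the coordinate $x=x^\perp$. With $\om_i=\sqrt{q_i^2+m^2}$, this amounts to
$$G_i\to e^{-\om_i|x|}/2\om_i,\qquad\ka_i\to i\om_i\sgn x\quad\text{in the numerator of (\ref{S})},\qquad\dd_i\to-ix .$$
The numerator becomes $W=\Omega\sum c_i\om_i+27m^2$, where $\Omega=\om_1+\om_2+\om_3$. The integral over $x$ gives
\begin{equation}\label{Ipar}
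I=-\frac1{2\pi^2}\int d^2k_{1\parallel}\,d^2k_{2\parallel}\,\frac{\rho\,Q\,\operatorname{Re}W}{\Omega^3\,\om_1\om_2\om_3},\qquad Q=\frac12\sum_{i<j}(R_i-R_j)^2 .
\end{equation}
The imaginary part has dropped out by the reflection $z_i\to\bar z_i$. Using $\operatorname{Re}(z_2/z_1)=(q_3^2-q_1^2-q_2^2)/2q_1^2$, we have
$$
\operatorname{Re}W=27m^2-3\Omega^2+2\Omega\sum_{\rm cyc}\frac{(\om_2-\om_3)(q_2^2-q_3^2)}{q_1^2}.
$$
Since $|\om_2-\om_3|\leqslant|q_2-q_3|\leqslant q_1$, the ratio $\operatorname{Re}W/\Omega^2$ is bounded.

A term $\ln(\La/m)$ could come only from the region $m\ll q_i\ll\La$. There $Q=O(q^4/\La^4)$, so no such term arises. This agrees with the finiteness of the theory in dimensional regularization \cite{GMR}. The integral converges at $m=0$ and $\La_2=\infty$, and its leading correction, $O(m/\La)$, comes from the region where one $q_i$ is of order $m$.

To evaluate the limit, parametrize the sides of the triangle as $q_i=\tau y_i$, where $y_i=1-n_i^2$ and $n$ is a unit vector in three dimensions. By Heron's formula,
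$$d^2k_{1\parallel}\,d^2k_{2\parallel}=2\pi q_1q_2q_3\,d\tau\,d^2n,\qquad\Omega=2\tau,$$
with $n$ running over the whole sphere. With $t=\tau^2/\La^2$ the limit of $I$ is
\begin{equation}\label{I0}
I_0=-\int\frac{d^2n}{4\pi}\,w\,\Phi,\qquad w=1-4\sum_{\rm cyc}\frac{(1+n_1^2)\,n_2^2n_3^2}{y_1^2},\qquad\Phi=\int_0^\infty\frac{dt}t\,\rho\,Q,
\end{equation}
where $R_i=(1+ty_i^2)^{-1}$. We prove in Appendix A that $0<I_0<\infty$. The condition (\ref{cond}) therefore gives
\begin{equation}\label{D0}
D=-\frac{g^4N^2}{192\pi^2}\,I_0<0\qquad(\lambda=0).
\end{equation}
This constant must replace the logarithmic counterterm of \cite{M17}. With the logarithmic term alone, $\Pi$ diverges if $C\ne0$ and has a nonzero limit if $C=0$.

\medskip
Now let $\lambda=1$. Then $R$ depends only on $k=(q^2+\ka^2)^{1/2}$. Averaging over angles and integrating by parts, we obtain
\begin{align*}
\int\frac{d^3k}{(2\pi)^3}R^2(\ka G)'&=-\frac1{6\pi^2}\int_0^\infty\frac{k^3\,dk}{k^2+m^2}\,\frac{dR^2}{dk}=\frac\La{24\pi}+O\Big(\frac{m^2}\La\Big),\\
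\frac12\int\frac{d^3k}{(2\pi)^3}R^3G''&=\frac1{6\pi^2}\int_0^\infty\frac{k^3\,dk}{(k^2+m^2)^2}\,\frac{dR^3}{dk}=-\frac5{32\pi\La}+O\Big(\frac m{\La^2}\Big).
\end{align*}
The second PV factor changes the first integral by $O(\La^3/\La_2^2)$, which by (\ref{lim}) is included in the stated error. Thus the order $g^2$ of (\ref{cond}) gives $D=-g^2N\La/24\pi$. The insertion of this value into the loop contributes $\frac54\,g^4N^2/192\pi^2$ to $\Pi$. In Appendix B we show that
\begin{equation}\label{I1}
I=\frac5{24}+116\ln3-184\ln2+O(m/\La)\qquad(\lambda=1).
\end{equation}
Adding $\frac54$ to this, we arrive at (\ref{main}). The number in parentheses in (\ref{main}) is approximately $1.358$. For another compact simple gauge group, $N$ is replaced by the adjoint Casimir.

\section{The renormalized LF Hamiltonian}

We take $\lambda=1$ and $\La>m$. Then $M_3<M_0<M_1<M_2$ for every $\ka$, so all poles in (\ref{prop}) are simple. (At $\lambda=0$ the pole $M_0^2$ meets the PV poles at some $\ka$, and the following formulas would be singular.) We have
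$$
\frac R{s-M_0^2}=\sum_{l=0}^3\frac{\zeta_l}{s-M_l^2},\qquad R=\sum_{l=1}^3\frac{\xi_l}{s-M_l^2},
$$
\begin{equation}\label{res}
\zeta_l=\frac{\La_1^2\La_2^2M_l^2}{\prod_{j\ne l}(M_l^2-M_j^2)},\qquad\xi_l=(M_l^2-M_0^2)\,\zeta_l .
\end{equation}
The signs of $\zeta_0,\dots,\zeta_3$ are $+,-,+,-$, and those of $\xi_1,\xi_2,\xi_3$ are $-,+,+$, for all $\ka$.

Introduce operators $a_l^a(k_-,\ka)$, $l=0,\dots,3$, and $b_l^a(k_-,\ka)$, $l=1,2,3$, for $k_-\geqslant\e$. Their only nonzero commutators are
\begin{align*}
[a_l^a(k),a_l^{b\dagger}(k')]&=\sgn\zeta_l\;\delta^{ab}\delta(k_--k_-')\delta(\ka-\ka'),\\
[b_l^a(k),b_l^{b\dagger}(k')]&=\sgn\xi_l\;\delta^{ab}\delta(k_--k_-')\delta(\ka-\ka').
\end{align*}
At $x^+=0$ define
\begin{equation}\label{fields}
\begin{aligned}
\phi^a&=\int_\e^\infty\!dk_-\!\int\!\frac{d\ka}{2\pi\sqrt{2k_-}}\sum_{l=0}^3|\zeta_l|^{1/2}\big(a_l^a\,e^{-ik_-x^-+i\ka x^\perp}+{\rm h.c.}\big),\\
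\chi^a&=\int_\e^\infty\!dk_-\!\int\!\frac{d\ka}{2\pi\sqrt{2k_-}}\sum_{l=1}^3|\xi_l|^{1/2}\big(b_l^a\,e^{-ik_-x^-+i\ka x^\perp}+{\rm h.c.}\big),\\
A_+^a&=\dd_-^{-1}\big[(\dd_\perp+m)\phi^a-\chi^a\big].
\end{aligned}
\end{equation}
The Hamiltonian is
\begin{multline}\label{H}
H=\int_\e^\infty\frac{dk_-}{2k_-}\int d\ka\,\Big[\sum_{l=0}^3\sgn\zeta_l\,M_l^2\,a_l^{a\dagger}a_l^a+\sum_{l=1}^3\sgn\xi_l\,M_l^2\,b_l^{a\dagger}b_l^a\Big]\\
+\int dx^-dx^\perp:\!\Big[-gf^{abc}A_+^a\phi^b\dd_-\phi^c+\frac D2\phi^a\phi^a\Big]\!:\,,
\end{multline}
with $D$ given by (\ref{main}) and the masses by (\ref{lim}).

Let us check that (\ref{H}) generates the theory of Section 2. We use
$$
\int\frac{dk_+}{2\pi}\,\frac{i\,e^{-ik_+x^+}}{2k_+k_--M^2+i0}=\frac{\theta(k_-x^+)}{2|k_-|}\,e^{-iM^2x^+/2k_-}.
$$
It shows that the $x^+$-ordered contractions of $\phi$ and $\chi$ are exactly (\ref{prop}), restricted to $|k_-|\geqslant\e$. There is no instantaneous term, because both propagators vanish as $s\to\infty$. The interaction contains no $\dd_+$. Normal ordering does not change its cubic term, since $f^{aab}=0$, and changes the quadratic term only by a constant.

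The Dyson series of (\ref{H}) therefore consists of the LF values of the diagrams of (\ref{L}) with the propagator (\ref{comp}). By (A) these tend to the covariant values as $\e\to0$. By (B), (C) and (\ref{cond}), the Green functions of $A_+$ and $A_\perp$ then tend to the conventional ones in the limit (\ref{lim}), in every order in $g$.

The operator $a_0$ describes the physical gluon, and $\zeta_0\to1$ as $\La\to\infty$. Three of the seven kinds of oscillators have negative norm. In \cite{M17} this was the case for four out of nine.

\section{Conclusion}

The LF Hamiltonian (\ref{H}), with the counterterm (\ref{main}), is expressed entirely through $g$, $m$, $N$ and the cutoffs. Nothing in it has to be tuned or calculated numerically. For the earlier Hamiltonian of \cite{M17} the logarithmic counterterm must be replaced by the nonzero constant (\ref{D0}). We have not reduced the integral $I_0$ in that constant to known numbers, which is one reason to prefer $\lambda=1$.

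The equivalence with the conventional theory is a statement of perturbation theory. Beyond the divergent diagrams it relies on (A)--(C), as does the construction of \cite{M17}. The Fock space still has an indefinite metric, and we make no claim about nonperturbative effects of the zero modes.

\section*{Appendix A. Convergence and sign of the integral $I_0$}

By symmetry we may assume that $y\equiv y_1\leqslant y_2,y_3$. Then $y\leqslant2/3$ and $y_2,y_3\geqslant1/2$. Put
$$X=(y_2^2-y_1^2)(y_3^2-y_1^2),\qquad Y=(y_2^2-y_3^2)^2 .$$
From $Q=(R_1-R_2)(R_1-R_3)+(R_2-R_3)^2$ we get
\begin{equation}\label{rQ}
\rho Q=t^2R_1^3R_2^2R_3^2\big(X+YR_2R_3/R_1^2\big).
\end{equation}
Here $R_2R_3\leqslant R_1^2$ and $X+Y\leqslant(1-y^2)^2$. Hence $0\leqslant\rho Q\leqslant t^2(1+t/4)^{-4}$, and $\Phi$ is bounded. So is $w$, and $I_0$ is finite.

Write $n_2^2=y\cos^2\varphi$ and $n_3^2=y\sin^2\varphi$. At fixed $y$ the measure is uniform in $\varphi$. Using $(1+n_j^2)/y_j^2\geqslant1$ for $j=2,3$, we have
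\begin{equation}\label{wb}
w\leqslant(1-2y)^2-(2-y)\sin^22\varphi .
\end{equation}

Let $1/2<y\leqslant2/3$. The conditions $n_2^2,n_3^2\leqslant1-y$ give $n_2^2n_3^2\geqslant(1-y)(2y-1)$. Thus $(2-y)\sin^22\varphi\geqslant4(2y-1)$, and $w<0$.

Let $0<y<1/2$. Now all $\varphi$ occur, and $y_{2,3}=\bar y\mp\eta$ with $\bar y=1-y/2$ and $|\eta|\leqslant y/2$. The quantity $X$ decreases with $\eta^2$, so $X\geqslant(1-2y)(1-y^2)$. Further,
$$
(1-\gamma)^2\leqslant\frac1{R_2R_3\,(1+t\bar y^2)^2}\leqslant1+\gamma,\qquad\gamma=\frac{y^2}{(2-y)^2}\leqslant\frac{2y}9 .
$$
By (\ref{rQ}), the extreme values of $\Phi$ at fixed $y$ satisfy
$$
\frac{\Phi_{\max}}{\Phi_{\min}}\leqslant\frac{1-y^2}{1-2y}\,\frac{(1+\gamma)^2}{(1-\gamma)^4}\leqslant\frac1{(1-2y)(1-6\gamma)}\leqslant\frac1{(1-2y)(1-4y/3)} .
$$
By (\ref{wb}), the mean of $w\Phi$ over $\varphi$ is at most
$$
\Phi_{\min}\Big[\frac{1-2y}{1-4y/3}-\Big(1-\frac y2\Big)\Big].
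$$
This is negative, because $(1-y/2)(1-4y/3)>1-2y$. Both ranges of $y$ thus contribute negatively to the integral of $w\Phi$, and $I_0>0$.

\section*{Appendix B. Calculation of the two-loop diagrams at $\lambda=1$}

We use units $\La=1$. The second PV factor changes $I$ by $O(\La_2^{-2})$, so we take $R=1/(1+k^2)$. Substitute (\ref{S2}) into (\ref{I}), set $\sigma=0$ after differentiating, and use the symmetry between the lines. The terms without and with $\sigma$ give, respectively,
\begin{align}
I_A&=3\big\{\rho\,c_3\,(2R_1^2G_1''G_2-R_1R_2G_1'G_2')\big\},\label{IA}\\
I_B&=-6\Big\{\rho\,R_1u\,G_1G_2G_3\Big(c_1-2\ka_1G_1\sum_ic_i\ka_i\Big)\Big\},\qquad u=R_1-\tfrac12(R_2+R_3).\label{IB}
\end{align}

The term $27m^2$ of (\ref{S2}) can be dropped. Indeed, write $R_iR_j=1+O(k^2)$ in the operator in (\ref{I}). The unit term gives $\frac12\sum_{i<j}(\dd_i-\dd_j)^2$, which acts along the plane $\sigma=0$ and can be moved onto $\rho$. Both parts are then $O(m^2\ln m)$.

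Next let $m\to0$ in (\ref{IA}) and (\ref{IB}). The functions $G$ and $G/z$ converge as distributions with an error $O(m)$; for $G/z$ this follows from its being odd. The same then holds for their derivatives in $\ka$. The limits are the finite parts defined by removing a small ball around $k=0$, because by parity the surface terms contain only odd powers of its radius. The integrand of (\ref{IA}) is a sum of products of such distributions in $k_1$ and $k_2$ with smooth functions. In (\ref{IB}) the three lines are singular simultaneously at $k_1=k_2=0$, but $u=O(k^2)$ makes the integral converge there. Thus, up to $O(m)$, we may put $G=1/k^2$ and take the finite part in each momentum separately.

We now average over rigid rotations of the triangle $k_1,k_2,k_3$. Let $P=2k_1\cdot k_2$, and let $\theta$ be the angle between $k_1$ and $k_2$. Averaging $k_1$ around $k_2$ turns a harmonic polynomial $Y_l(k_1)$ into $(|k_1|/|k_2|)^l\,\mathsf P_l(\cos\theta)\,Y_l(k_2)$, where $\mathsf P_l$ is the Legendre polynomial. The polynomials $z$, $z\ka$ and $z(\ka^2-k^2/5)$ are harmonic. Hence
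\begin{gather*}
\overline{z_1/z_2}=\tfrac12PG_2,\qquad\overline{\ka_2^2z_1/z_2}=\tfrac16P,\\
\overline{\ka_1\ka_2z_1/z_2}=\tfrac18P^2G_2-\tfrac16k_1^2,\qquad\overline{\ka_1^2z_1/z_2}=\tfrac1{24}P^3G_2^2 .
\end{gather*}
Together with $\overline{\ka_i\ka_j}=k_i\cdot k_j/3$, these give
\begin{align}
I_A={}&\big\{R_1^3R_2R_3\,(4G_1^2G_2+8PG_1^3G_2-24PG_1^2G_2^2+8P^3G_1^3G_2^3)\big\}\notag\\
&-\big\{R_1^2R_2^2R_3\,(2PG_1^2G_2^2+12P^2G_1^3G_2^2-16G_1G_2^2)\big\}.\label{IA2}
\end{align}

In (\ref{IB}) we have $\sum c_i\ka_i=-4Z\Theta$, where $\Theta=\sum z_i\ka_i$, and
\begin{align*}
\overline{\ka_1\Theta/z_1}&=\tfrac23k_1^2-\tfrac13k_2^2+\tfrac13P+\tfrac14P^2G_1,\\
\overline{\ka_1\Theta/z_2}&=\tfrac16k_1^2+\tfrac13P+\tfrac18P^2G_2+\tfrac1{12}P^3G_2^2 .
\end{align*}
The other factors in (\ref{IB}) are symmetric in the lines 2 and 3, so $Z$ may be replaced by $1/z_1+2/z_2$. The last bracket in (\ref{IB}) then becomes
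$$
B=1-4PG_2-\tfrac83k_2^2G_1+8PG_1+2P^2G_1^2+2P^2G_1G_2+\tfrac43P^3G_1G_2^2 .
$$
Using $RG=G-R$ on the third line, we obtain
\begin{equation}\label{IB2}
I_B=-6\big\{G_1G_2\,B\,\big(UG_3-UR_3+\tfrac12R_1^2R_2R_3^2\big)\big\},\qquad U=R_1^3R_2-\tfrac12R_1^2R_2^2-\tfrac12R_1^2R_2 .
\end{equation}

Every term in (\ref{IA2}) and (\ref{IB2}) is UV convergent and is evaluated by the same rules. The relations
$$P=k_3^2-k_1^2-k_2^2,\qquad k^2G=1,\qquad k^2R=1-R,\qquad RG=G-R$$
reduce each line to a power of $G$, a power of $R$ or a polynomial. Let $\check f(r)$ be $4\pi r$ times the Fourier transform of $f$:
$$
\begin{array}{c|cccccc}
f&G&G^2&G^3&R&R^2&R^3\\ \hline
\check f&1&-r^2/2&r^4/24&e^{-r}&re^{-r}/2&r(1+r)e^{-r}/8
\end{array}
$$
For three such functions,
$$\{f(k_1)f'(k_2)f''(k_3)\}=\int_0^\infty\frac{dr}r\,\check f\,\check f'\,\check f'' ,$$
where the primes now only label different functions. The integral of $r^{n-1}e^{-jr}$ is $(n-1)!/j^n$ for $n\geqslant1$. For $n=0$ it is $-\ln j$ plus a common constant, which cancels in every convergent combination. Pure powers of $r$ are dropped.

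If one line is a polynomial, the integral factorizes. With $T(f)=d\check f/dr|_{r=0}$, the integral $\{f(k_1)f'(k_2)P^j\}$ equals $T(f)T(f')$, $0$ and $\frac43T(k^2f)T(k^2f')$ for $j=0,1,2$, respectively.

For example, $PR_3=1-(1+k_1^2)R_3-k_2^2R_3$ gives
\begin{align*}
\{R_1^3R_2R_3PG_1^3G_2\}&=T(R^3G^3)\,T(RG)-\{R_1^2G_1^3R_2G_2R_3\}-\{R_1^3G_1^3R_2R_3\}\\
&=\tfrac{35}8-\big(\tfrac{173}{192}+3\ln\tfrac43\big)-\big(6\ln\tfrac32-\tfrac{95}{576}\big)=\tfrac{131}{36}-3\ln3 .
\end{align*}

With $l_2=\ln2$ and $l_3=\ln3$, the integrals in (\ref{IA2}) are
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l||l|l}
X&\{R_1^3R_2R_3X\}&X&\{R_1^2R_2^2R_3X\}\\ \hline
G_1^2G_2&-\frac{49}{288}-6l_2+3l_3&PG_1^2G_2^2&-\frac5{36}\\
PG_1^3G_2&\frac{131}{36}-3l_3&P^2G_1^3G_2^2&-\frac{13}9+4l_2-2l_3\\
PG_1^2G_2^2&-\frac{125}{288}+2l_2-l_3&G_1G_2^2&-\frac{13}{144}-4l_2+2l_3\\
P^3G_1^3G_2^3&\frac{137}{36}-6l_2&&
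\end{array}
$$
Those in (\ref{IB2}) are
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
X&\{G_1G_2UG_3X\}&\{G_1G_2UR_3X\}&\{G_1G_2R_1^2R_2R_3^2X\}\\ \hline
1&-\frac1{16}&-\frac1{96}&\frac{19}{144}\\
PG_2&\frac18&\frac5{32}-l_2+\frac12l_3&\frac{35}{144}-2l_2+l_3\\
k_2^2G_1&\frac{11}{16}-2l_2&\frac{11}{32}+2l_2-2l_3&-\frac{29}{144}\\
PG_1&-\frac{11}8+2l_2&-\frac{53}{48}+l_3&\frac{37}{72}-4l_2+2l_3\\
P^2G_1^2&6-10l_2&-\frac12+3l_2-2l_3&\frac{25}9+2l_2-4l_3\\
P^2G_1G_2&\frac54-2l_2&\frac{13}{12}-l_3&-\frac7{18}+4l_2-2l_3\\
P^3G_1G_2^2&-\frac{29}{12}+4l_2&-\frac{13}6+2l_3&-\frac19\\ \hline
B&-\frac{305}{144}+\frac83l_2&-\frac{3487}{288}+\frac{14}3l_2+8l_3&\frac{135}{16}-12l_2
\end{array}
$$
Consequently
$$
I_A=\frac{2051}{24}-232\,l_2+68\,l_3,\qquad I_B=-\frac{341}4+48\,l_2+48\,l_3,
$$
and their sum is (\ref{I1}).

The two calculations of Section 3 check each other. The logarithmic divergence of the unregularized massless integral $\{\dd_1^2S\}$ can be found by either method. The comparison requires that the coefficient of $\{G_1G_2G_3\}$ in $\{G_1G_2G_3B\}$ equal the mean of $w$ over the sphere. Both are equal to $-1$.

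\begin{thebibliography}{99}

\bibitem{Dirac} P.~A.~M. Dirac, \emph{Rev. Mod. Phys.}, \textbf{21} (1949), 392.

\bibitem{BL} M.~Burkardt, A.~Langnau, \emph{Phys. Rev. D}, \textbf{44} (1991), 1187 and 3857.

\bibitem{PF} S.~A. Paston, V.~A. Franke, \emph{Theor. Math. Phys.}, \textbf{112} (1997), 1117, arXiv:hep-th/9901110.

\bibitem{PPF} S.~A. Paston, E.~V. Prokhvatilov, V.~A. Franke, \emph{Theor. Math. Phys.}, \textbf{120} (1999), 1164, arXiv:hep-th/0002062.

\bibitem{PV} W.~Pauli, F.~Villars, \emph{Rev. Mod. Phys.}, \textbf{21} (1949), 434.

\bibitem{M15} M.~Yu. Malyshev, S.~A. Paston, E.~V. Prokhvatilov, R.~A. Zubov, V.~A. Franke, \emph{Theor. Math. Phys.}, \textbf{184} (2015), 1314, arXiv:1505.00272.

\bibitem{DJT} S.~Deser, R.~Jackiw, S.~Templeton, \emph{Ann. Phys.}, \textbf{140} (1982), 372.

\bibitem{M17} M.~Yu. Malyshev, E.~V. Prokhvatilov, R.~A. Zubov, V.~A. Franke, \emph{Theor. Math. Phys.}, \textbf{190} (2017), 411, arXiv:1609.07507.

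\bibitem{GW} S.~D. G{\l}azek, K.~G. Wilson, \emph{Phys. Rev. D}, \textbf{48} (1993), 5863; \textbf{49} (1994), 4214.

\bibitem{SGL} K.~Serafin, C.~M. Gustin, P.~J. Love, ``Second-order effective renormalized Hamiltonian of Quantum Chromodynamics'', arXiv:2606.24699.

\bibitem{FNR} A.~L. Fitzpatrick, A.~Novikova, N.~Ring, ``Hamiltonian truncation of large $N_f$ QED and large $N$ vector-like theories in $d=2+1$'', arXiv:2507.22103.

\bibitem{Jackiw} R.~Jackiw, \emph{Phys. Rev. D}, \textbf{9} (1974), 1686.

\bibitem{Laine} M.~Laine, \emph{Nucl. Phys. B}, \textbf{451} (1995), 484, arXiv:hep-lat/9504001.

\bibitem{ML} S.~Mandelstam, \emph{Nucl. Phys. B}, \textbf{213} (1983), 149; G.~Leibbrandt, \emph{Phys. Rev. D}, \textbf{29} (1984), 1699.

\bibitem{GMR} G.~Giavarini, C.~P. Martin, F.~Ruiz Ruiz, \emph{Nucl. Phys. B}, \textbf{381} (1992), 222, arXiv:hep-th/9206007.

\end{thebibliography}

\end{document}
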